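\documentclass{amsart}
\usepackage{amsfonts,amsmath,amsthm,amssymb}
\usepackage[colorlinks=true, linkcolor=blue, citecolor=blue]{hyperref}

\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}

\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}

\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\K}{\mathbb{K}}
\newcommand{\de}{\partial}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\End}{\operatorname{End}}
\newcommand{\id}{\operatorname{id}}
\newcommand{\sB}{\mathcal{B}}
\newcommand{\sG}{\mathcal{G}}
\newcommand{\sL}{\mathcal{L}}
\newcommand{\sO}{\mathcal{O}}

\begin{document}

\title[Serre's problem for partially commuting variables]{Serre's problem for partially commutative polynomial rings and right-angled Artin groups}
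\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that Serre's problem has a negative answer for polynomial and Laurent polynomial rings in partially commuting variables, whenever the commutation graph is not chordal. In particular there are indecomposable stably free modules of arbitrarily large rank over the tensor product of two free algebras of rank two and over the group ring of $F_2\times F_2$, with coefficients in $\Z$ or in any field.
\end{abstract}

\maketitle

\tableofcontents

\section*{Introduction}

Serre's problem asks whether finitely generated projective modules over a polynomial ring are free. With coefficients in a field or in $\Z$, the answer is known to be positive in two opposite situations. When all the variables commute this is the theorem of Quillen and Suslin \cite{Qui,Sus}, extended to Laurent polynomials by Swan \cite{Swan}. When no two variables commute it is the theorem of Cohn and Bass on free algebras and free group rings \cite{Bass,Cohn}.

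This paper deals with the intermediate situation, in which only some pairs of variables commute. These pairs are the edges of a graph $\Gamma$; the polynomials form the ring of the free partially commutative monoid $M_\Gamma$, and the Laurent polynomials form the group ring of the right-angled Artin group $A_\Gamma$. The basic test case is the square, for which one gets the tensor product of two free algebras and the group ring of $F_2\times F_2$. Bass allows coefficients in a principal ideal domain, so over a field the answer is still positive when one of the two factors has a single generator. As far as we know, the case of two noncommutative factors was open, and no non-free projective module was known over any of these rings.

Many non-free projective modules are known over other noncommutative domains: polynomial rings over division rings \cite{OS}, the group ring of the trefoil group \cite{Dun}, group rings of solvable groups \cite{Art}, Weyl algebras and enveloping algebras \cite{Sta}. These examples have rank one and come from a special relation between two non-commuting elements. No such relation is available between elements of $A_\Gamma$, since any two of them either commute or generate a free group \cite{Bau}. Examples of higher rank, over groups built for the purpose, were found by Nicholson \cite{Nic}, who also asked for a single finitely presented group with examples in infinitely many ranks \cite[Problem 3]{Nic}; see \cite{Depth} for recent related work. In the opposite direction, Avramidi and Delzant \cite{AD} proved that ideals with few generators are free for groups acting on hyperbolic spaces with large displacement.

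Our idea is to obtain projective modules by perturbing the differential of a graded complex. We start from a complex of three free modules which is exact in the middle, together with its dual. We add one generator to the middle term, and we add terms of lower degree to the differential, in such a way that the complex becomes split. The cohomology $P$ is then stably free, and its rank can be very large. Nevertheless the leading term of every element of $P$, and of its dual, is carried by the single additional generator. It follows that every nonzero linear form on $P$ is injective (Theorem~\ref{thm.leading}), which is impossible for a free module of rank at least two. Split complexes of this shape are the monads of Horrocks \cite{Hor}. Monads with one additional generator, and the matrix equation of Calogero--Moser type used in Section~\ref{sec.cycles}, come from the description of the ideals of the Weyl algebra and of related rings \cite{BGK,BW,KKO}, where they produce modules of rank one.

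The first main result is that the tensor product of two free algebras of rank two, and the group ring of $F_2\times F_2$, have indecomposable stably free modules of arbitrarily large rank (Theorem~\ref{thm.square} and Corollary~\ref{cor.bimodules}). The delicate point here is the existence of a split perturbation, which we reduce to an explicit statement of linear algebra over $\Z$ (Lemma~\ref{lem.orbit}).

The second main result is that the same holds for every graph which is not chordal, i.e., which contains an induced cycle of length at least four (Theorem~\ref{thm.main}). The modules are defined over $\Z[M_\Gamma]$, and they remain non-free after inverting the variables and after passing to any nonzero commutative ring of coefficients. Thus a right-angled Artin group for which Serre's problem has a positive answer must be coherent. We do not decide whether the answer is positive for all chordal graphs.

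\section{Notation and preliminary results}

Rings are associative and unitary, and a domain is a nonzero ring without zero divisors. Modules are left modules unless otherwise stated, unadorned tensor products are over $\Z$, and $\K$ is an arbitrary field. We write $[a,b]=ab-ba$. Elements $s_1,\ldots,s_m$ of a ring are \textbf{right independent} if $\sum s_i\lambda_i=0$ implies $\lambda_i=0$ for every $i$; left independence is defined symmetrically.

Let $\Gamma$ be a finite simple graph. We denote by $M_\Gamma$ the monoid, and by $A_\Gamma$ the group, with one generator $x_i$ for every vertex $i$ and one relation $x_ix_j=x_jx_i$ for every edge $\{i,j\}$. We shall use the following standard facts.
\begin{enumerate}
\item The natural map $M_\Gamma\to A_\Gamma$ is injective \cite{Par}.
\item The group $A_\Gamma$ is orderable \cite{DK}, and therefore $\K[A_\Gamma]$ is a domain.
\item If $\Gamma'$ is an induced subgraph of $\Gamma$, then $A_{\Gamma'}$ is a retract, and in particular a subgroup, of $A_\Gamma$.
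\item Every assignment of integer degrees to the $x_i$ defines a $\Z$-grading on $\K[A_\Gamma]$. The \textbf{standard grading} is the one where every $x_i$ has degree $1$.
\end{enumerate}

\begin{lemma}\label{lem.fox}
Let $G$ be a group containing $A_\Gamma$. The right $\K[G]$-module of solutions $(\lambda_i)$ of the equation $\sum_i(x_i-1)\lambda_i=0$ is generated by the solutions
\[ (x_i-1)(x_j-1)-(x_j-1)(x_i-1)=0 \]
attached to the edges $\{i,j\}$ of $\Gamma$. In particular, if $g_1,\ldots,g_m\in G$ freely generate a free subgroup, then $g_1-1,\ldots,g_m-1$ are right independent, and by symmetry left independent.
\end{lemma}

\begin{proof}
For $G=A_\Gamma$ this says that the universal cover of the presentation complex has trivial first homology, see e.g. \cite[II.5]{Bro}. The general case follows because $\K[G]$ is a free left $\K[A_\Gamma]$-module.
\end{proof}

\begin{lemma}\label{lem.independent}
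Let $F$ be the free group on $x,y$. For every $m\ge 1$ the $m$ polynomials
\[ x^{i-1}(x-y)x^{m-i},\qquad 1\le i\le m, \]
which are homogeneous of degree $m$, are left and right independent in $\K[F]$.
\end{lemma}

\begin{proof}
The $i$-th polynomial is equal to $(1-g_i)x^m$, where $g_i=x^{i-1}(yx^{-1})x^{1-i}$. Since $x,yx^{-1}$ is a basis of $F$, the elements $g_i$ freely generate a free subgroup. Since $x^m$ is a unit, the conclusion follows from Lemma~\ref{lem.fox}.
\end{proof}

\begin{definition}\label{def.monad}
Let $\Lambda$ be a ring and consider a complex
\[ F^0\xrightarrow{\;\delta^0\;}F^1\xrightarrow{\;\delta^1\;}F^2 \]
of finitely generated free $\Lambda$-modules. Its dual is the complex of right modules obtained by applying $\Hom_\Lambda(-,\Lambda)$.
\begin{enumerate}
\item The complex is \textbf{doubly exact} if both the complex and its dual are exact at the middle term.
\item The complex is a \textbf{monad} if $\delta^0$ is split injective and $\delta^1$ is surjective. Its cohomology is the module $\ker\delta^1/\operatorname{im}\delta^0$.
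\end{enumerate}
\end{definition}

Notice that $\delta^0$ is split injective if and only if its transpose is surjective. Notice also that, if $H$ is a subgroup of $G$, then a doubly exact complex over $\K[H]$ remains doubly exact over $\K[G]$, since the latter ring is free over the former on both sides.

\begin{lemma}\label{lem.monad}
Let $P$ be the cohomology of a monad whose terms have ranks $r_0,r_1,r_2$. Then $P\oplus\Lambda^{r_0+r_2}\cong\Lambda^{r_1}$, i.e., $P$ is stably free of rank $r_1-r_0-r_2$. The dual complex is a monad, and evaluation identifies its cohomology with $\Hom_\Lambda(P,\Lambda)$. The base change along a morphism of rings $\Lambda\to\Lambda'$ is a monad with cohomology $\Lambda'\otimes_\Lambda P$.
\end{lemma}

\begin{proof}
The monad is isomorphic to $F^0\to F^0\oplus P\oplus F^2\to F^2$, with the obvious inclusion and projection.
\end{proof}

\bigskip
\section{Perturbations of graded complexes}\label{sec.perturbations}

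In this section we prove the criterion that will be used to recognize non-free modules. We fix a $\Z$-graded ring $\Lambda$; the grading may be unbounded in both directions, as it is for group rings.

By a graded free module we mean a free module with a finite basis, to each element of which an integer degree is assigned. For a nonzero element $z$ we denote by $\deg z$ the highest degree of a nonzero homogeneous component of $z$, and we call that component the \textbf{leading term} of $z$; we set $\deg 0=-\infty$. The dual of a graded free module is graded by giving the opposite degrees to the dual basis.

Let $\de$ be a homogeneous morphism of degree $0$ between graded free modules. A morphism $\delta$ between the same modules is a \textbf{perturbation} of $\de$ if $\deg(\delta z-\de z)<\deg z$ for every $z\neq 0$. It is enough to check this on the basis, where it becomes a condition on the degrees of the matrix entries. In particular the transpose of $\delta$ is then a perturbation of the transpose of $\de$.

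\begin{definition}\label{def.framed}
Let $F^0\xrightarrow{\de^0}E\xrightarrow{\de^1}F^2$ be a complex of graded free modules, with homogeneous differentials of degree $0$. A \textbf{framed perturbation} of it is a complex
\[ F^0\xrightarrow{\;\delta^0\;}E\oplus\Lambda e\xrightarrow{\;\delta^1\;}F^2, \]
where $e$ is one additional basis element, of any degree, such that $\delta^0$ is a perturbation of $z\mapsto(\de^0z,0)$ and $\delta^1$ is a perturbation of $(z,\lambda e)\mapsto\de^1z$.
\end{definition}

\begin{theorem}\label{thm.leading}
Let $\Lambda$ be a $\Z$-graded domain. Consider a monad which is a framed perturbation of a doubly exact complex, and let $P$ be its cohomology. Then every nonzero morphism $\varphi\colon P\to\Lambda$ is injective.
\end{theorem}

\begin{proof}
We keep the notation of Definition~\ref{def.framed}. We first prove that every nonzero $p\in P$ is represented by a cocycle whose leading term is $\lambda e$, for some nonzero homogeneous $\lambda\in\Lambda$.

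Let $\rho$ be a left inverse of $\delta^0$. If $z$ represents $p$, then $z-\delta^0\rho z$ also represents $p$, hence it is nonzero, and it does not depend on the choice of $z$. The morphism $\id-\delta^0\rho$ is given by a finite matrix, so it raises degrees by at most a constant. Therefore the degrees of the representatives of $p$ are bounded below.

Choose a representative $z$ of minimal degree $m$, and write its leading term as $z'+\lambda e$ with $z'\in E$. The component of degree $m$ of the equation $\delta^1z=0$ is $\de^1z'=0$. By exactness $z'=\de^0h$, where $h\in F^0$ may be taken homogeneous of degree $m$. The representative $z-\delta^0h$ has degree at most $m$, and its component of degree $m$ is $\lambda e$. By the minimality of $m$ we have $\lambda\neq0$, as required.

The dual monad is a framed perturbation of the dual graded complex, with additional basis element $e^*$. By Lemma~\ref{lem.monad} and the same argument, applied to right modules, $\varphi$ is represented by a linear form $f$ on $E\oplus\Lambda e$ with leading term $e^*\mu$, for some nonzero homogeneous $\mu\in\Lambda$.

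Now let $z$ represent $p\ne 0$ and have leading term $\lambda e$. The component of degree $\deg z+\deg f$ of $\varphi(p)=f(z)$ is $\lambda\mu$, which is nonzero because $\Lambda$ is a domain.
\end{proof}

\begin{remark}
The theorem puts no bound on the rank of $P$. Over a commutative domain its conclusion forces the rank to be at most one, but a noncommutative domain may contain projective left ideals of every rank. It is essential that only one generator is added: with two of them one would obtain $\Lambda^2$ from the zero complex.
\end{remark}

\bigskip
\section{Cycles of length at least five}\label{sec.cycles}

Throughout this section $\Gamma$ is a graph containing an induced cycle of length $n\ge5$, whose vertices correspond in cyclic order to the generators $x_1,\ldots,x_n$. We set $\Lambda=\K[A_\Gamma]$, with the standard grading.

Servatius, Droms and Servatius \cite{SDS} proved that $A_\Gamma$ contains the fundamental group of a closed hyperbolic surface. We need a homogeneous, additive counterpart of the surface relation.

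\subsection{A relation between commutators}

Write $n=2l$ or $n=2l+1$, and consider the linear polynomials
\[ \alpha_j=x_{2j-1}-x_{2j+1},\qquad \beta_j=x_{2j}-x_{2l},\qquad 1\le j\le l-1. \]
Since $x_{2j}$ commutes with $\alpha_j$, and $x_{2l-1}$ commutes with $x_{2l}$, we have
\begin{equation}\label{equ.path}
\sum_j[\alpha_j,\beta_j]=-[x_1-x_{2l-1},x_{2l}]=-[x_1,x_{2l}].
\end{equation}
We define a list of pairs $(a_1,b_1),\ldots,(a_g,b_g)$ of elements of $\Z[M_\Gamma]$ as follows.
\begin{itemize}
\item If $n=2l$, then $g=l-1$ and the pairs are the $(\alpha_j,\beta_j)$.
\item If $n=2l+1$, then $g=2l-2$ and the pairs are the $([x_n,\alpha_j],\beta_j)$ together with the $(\alpha_j,[x_n,\beta_j])$.
\end{itemize}
In the first case the right-hand side of \eqref{equ.path} vanishes, and in the second case it is annihilated by the derivation $[x_n,-]$. Thus in both cases $g\ge2$ and
\begin{equation}\label{equ.surface}
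\sum_{j=1}^g(a_jb_j-b_ja_j)=0.
\end{equation}
The $a_j,b_j$ are homogeneous of positive degree, and $N=\deg a_j+\deg b_j\in\{2,3\}$ does not depend on $j$.

\begin{example}
For the pentagon we have $\alpha=x_1-x_3$, $\beta=x_2-x_4$, and \eqref{equ.surface} reads $[[x_5,\alpha],\beta]+[\alpha,[x_5,\beta]]=0$.
\end{example}

\begin{lemma}\label{lem.evencycle}
Let $G$ be a group containing the right-angled Artin group of a cycle of even length $m\ge4$, with generators $y_i$, $i\in\Z/m$, in cyclic order. If $\lambda_1,\ldots,\lambda_m\in\K[G]$ satisfy
\[ \sum_iy_i\lambda_i=0,\qquad \sum_{i\text{ odd}}\lambda_i=0,\qquad\sum_{i\text{ even}}\lambda_i=0, \]
then there exists $h\in\K[G]$ such that $\lambda_i=(y_{i+1}-y_{i-1})h$ for every $i$.
\end{lemma}

\begin{proof}
We have $\sum(y_i-1)\lambda_i=0$, so by Lemma~\ref{lem.fox} there are $h_i\in\K[G]$ such that
\[ \lambda_i=(y_{i+1}-1)h_i-(y_{i-1}-1)h_{i-1}. \]
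Summing over the odd indices $i$ we get
\[ \sum_{j\text{ even}}(y_j-1)(h_{j-1}-h_j)=0. \]
The even vertices are pairwise non-adjacent, so the corresponding $y_j$ freely generate a free group. Again by Lemma~\ref{lem.fox}, $h_{j-1}=h_j$ for every even $j$. Summing over the even indices gives the same equality for odd $j$, and then all the $h_i$ coincide.
\end{proof}

\begin{proposition}\label{prop.exactcycle}
The complex of $\Lambda$-modules
\begin{equation}\label{equ.cyclecomplex}
\Lambda\xrightarrow{\;h\,\mapsto\,(ha_j,\,hb_j)_j\;}\Lambda^{2g}
\xrightarrow{\;(p_j,q_j)_j\,\mapsto\,\sum(p_jb_j-q_ja_j)\;}\Lambda
\end{equation}
is doubly exact.
\end{proposition}

\begin{proof}
We begin with the dual complex. Its exactness means that the right module of relations $\sum(a_jp_j+b_jq_j)=0$ is generated by the relation \eqref{equ.surface}.

Assume first $n=2l$. The $\alpha_j$ form a basis of the space of linear combinations of $x_1,x_3,\ldots,x_{2l-1}$ whose coefficients have sum zero, and the $\beta_j$ do the same for $x_2,x_4,\ldots,x_{2l}$. By expanding the left factors, the relations $\sum(\alpha_jp_j+\beta_jq_j)=0$ are thus identified with the solutions $(\lambda_i)$ of the system in Lemma~\ref{lem.evencycle}, with $y_i=x_i$. Since $x_2$ occurs only in $\beta_1$, the element $h$ of that lemma satisfies
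\begin{equation}\label{equ.parameter}
q_1=\lambda_2=(x_3-x_1)h=-\alpha_1h.
\end{equation}
A relation generates all the others as soon as its parameter $h$ is a unit. For the relation \eqref{equ.surface} we have $q_1=-\alpha_1$, hence $h=1$ because $\Lambda$ is a domain.

Assume now $n=2l+1$. Put $z=x_n$ and write $c'=zcz^{-1}$ for $c\in\Lambda$. The group generated by $x_1,\ldots,x_n$ is the HNN extension of $H=\langle x_1,\ldots,x_{2l}\rangle$ whose stable letter $z$ centralizes the free group $F=\langle x_1,x_{2l}\rangle$. By Britton's lemma, $H$ and $zHz^{-1}$ generate their amalgamated product over $F$. In other words the elements
\[ x_1,\;x_2,\;\ldots,\;x_{2l},\;x'_{2l-1},\;\ldots,\;x'_2 \]
are the generators, in cyclic order, of the right-angled Artin group of a cycle of length $4l-2$; this is the usual doubling construction, cf. \cite{KK}. In this cycle $x_i$ and $x_i'$ occupy positions of the same parity, and $x_1'=x_1$, $x_{2l}'=x_{2l}$. Hence the $\alpha_j,\alpha_j'$ form a basis of the combinations of the odd generators with coefficient sum zero, and the $\beta_j,\beta_j'$ do the same for the even ones. As before, the relations
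\begin{equation}\label{equ.doubled}
\sum_j(\alpha_jp_j+\beta_jq_j+\alpha_j'p_j'+\beta_j'q_j')=0
\end{equation}
are described by Lemma~\ref{lem.evencycle}, and \eqref{equ.parameter} holds.

Since $[z,c]=(c'-c)z$, the row $(\alpha_j,\beta_j,[z,\alpha_j],[z,\beta_j])_j$ is the product of the row $(\alpha_j,\beta_j,\alpha_j',\beta_j')_j$ by an invertible matrix. It is therefore sufficient to rewrite \eqref{equ.surface} in the form \eqref{equ.doubled} and to compute $h$. The terms contributing to $q_1$ are $-\beta_1[z,\alpha_1]$ and $-[z,\beta_1]\alpha_1=(\beta_1-\beta_1')z\alpha_1$. They give
\[ q_1=-[z,\alpha_1]+z\alpha_1=\alpha_1z, \]
so that $h=-z$ is a unit.

It remains to prove that \eqref{equ.cyclecomplex} itself is exact in the middle. Let $\theta$ be the $\K$-linear anti-involution of $\Lambda$ fixing every generator $x_i$. We have $\theta(a_j)=\epsilon_ja_j$ and $\theta(b_j)=\epsilon_j'b_j$ for suitable signs, whose product $\epsilon_j\epsilon_j'=(-1)^n$ does not depend on $j$. If $\sum(p_jb_j-q_ja_j)=0$, then by applying $\theta$ and the first part of the proof we find $h\in\Lambda$ with
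\[ -\epsilon_j\theta(q_j)=b_jh,\qquad \epsilon_j'\theta(p_j)=-a_jh. \]
Applying $\theta$ once more gives $(p_j,q_j)=(-1)^{n+1}\theta(h)\,(a_j,b_j)$ for every $j$.
\end{proof}

\subsection{The monad of a long cycle}

Fix $d\ge3$. Let $X_1,Y_1,\ldots,X_g,Y_g$ be the following integer matrices of size $d\times d$: the first two are the matrix units $X_1=E_{12}$ and $Y_1=E_{23}$, the matrix $X_2$ permutes the standard basis cyclically, and all the others are zero. Then
\[ \sum_j[X_j,Y_j]=E_{13}=vw, \]
where $v$ is the first standard column vector and $w$ is the third standard row vector.

\begin{theorem}\label{thm.cycle}
For every $d\ge3$ there is a stably free $\Z[M_\Gamma]$-module $P$ of rank $(2g-2)d+1$ such that, for every field $\K$, every nonzero morphism $\Lambda\otimes_{\Z[M_\Gamma]}P\to\Lambda$ is injective.
\end{theorem}

\begin{proof}
Write $\Lambda_0=\Z[M_\Gamma]$, and consider the square matrices $A_j=a_jI-X_j$ and $B_j=b_jI-Y_j$ over $\Lambda_0$. We define morphisms of modules of row vectors
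\[ \Lambda_0^d\xrightarrow{\;\delta^0\;}(\Lambda_0^d)^{2g}\oplus\Lambda_0e\xrightarrow{\;\delta^1\;}\Lambda_0^d \]
by the formulas
\[ \delta^0(h)=\big((hA_j,hB_j)_j,\,(hv)e\big),\qquad
\delta^1\big((p_j,q_j)_j,\,\lambda e\big)=\sum_j(p_jB_j-q_jA_j)-\lambda w. \]
By \eqref{equ.surface} we have $\sum[A_j,B_j]=\sum[X_j,Y_j]=vw$, that is, $\delta^1\delta^0=0$.

The image of $\delta^1$ contains $w$, and it contains $\xi A_2=a_2\xi-\xi X_2$ for every integer row $\xi$. Hence the set of integer rows in the image is stable under $X_2$. It therefore contains the standard basis, and $\delta^1$ is surjective. In the same way, the right module generated by $v$ and by the columns of $A_2$ contains all the standard columns, so the transpose of $\delta^0$ is surjective. Thus we have a monad, and its cohomology $P$ is stably free of rank $(2g-2)d+1$.

Now extend the scalars to $\Lambda$. Give degree $N$ to the basis of the first term and degree $0$ to the basis of the last one. In the middle term give degree $\deg b_j$ to the block containing $p_j$, degree $\deg a_j$ to the block containing $q_j$, and degree $1$ to $e$. Since $a_j,b_j$ have positive degree and $0<1<N$, all the terms involving $X_j,Y_j,v,w$ strictly decrease the degree. So the monad is a framed perturbation of the direct sum of $d$ copies of \eqref{equ.cyclecomplex}, and we conclude by Proposition~\ref{prop.exactcycle} and Theorem~\ref{thm.leading}.
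\end{proof}

\begin{remark}
The proof uses two different pairs: the first produces the defect $vw$ of rank one, and the second makes $v$ and $w$ cyclic. For the square, formula \eqref{equ.path} gives only one pair, and a different complex is needed.
\end{remark}

\bigskip
\section{Products of two free algebras}\label{sec.square}

Throughout this section $\Gamma$ is a graph containing an induced square, whose vertices correspond in cyclic order to $x_1,x_2,x_3,x_4$. Thus $\Lambda_0=\Z[M_\Gamma]$ contains the two free algebras $\Z\langle x_1,x_3\rangle$ and $\Z\langle x_2,x_4\rangle$, which commute with each other. Our graded complex will be the tensor product of two complexes with two terms, one over each free algebra. We first construct the integer matrices that will perturb it.

\subsection{A lemma of linear algebra}

Fix $d\ge7$. Let $U$ be the free abelian group with basis $u_1,\ldots,u_d$, and let $S$ be the automorphism permuting this basis cyclically, $Su_j=u_{j+1}$. Choose a second basis $v_1,\ldots,v_d$ of $U$ with
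\[ v_1=u_1,\qquad v_2=u_5-u_6. \]
Let $C$ be the automorphism permuting the second basis cyclically, $Cv_j=v_{j+1}$, and let $D$ be the projection with $Dv_1=v_1$ and $Dv_j=0$ for $j>1$. The products $C^iDC^j$ are the matrix units of the second basis, so $C$ and $D$ generate the ring $\End(U)$.

Let $W=U^3$, with projections $p_1,p_2,p_3\colon W\to U$, and put $\omega=(u_1,u_2,u_3)\in W$. Define $\mu_1,\ldots,\mu_d\colon W\to U$ by
\begin{equation}\label{equ.mu}
\begin{gathered}
\mu_1=p_1,\qquad\mu_2=p_2,\qquad\mu_3=p_3,\qquad\mu_4=Sp_3,\qquad\mu_5=(S^5+C)p_1,\\
\mu_6=S^5p_1,\qquad\mu_7=(S^6+D)p_1-S^{-1}p_2,\qquad\mu_j=S^{j-1}p_1\quad(j\ge8).
\end{gathered}
\end{equation}
One checks directly that $\mu_j(\omega)=u_j$ for every $j$. Define $X_1,X_2,X_3\in\End(U)$ by
\[ X_1u_j=u_{j+1}\quad(j<d),\qquad X_2u_d=u_4,\qquad X_3u_d=u_6, \]
all the other values on the basis $u_1,\ldots,u_d$ being zero.

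We write the elements of $W\otimes U$ as $\xi=\sum_j\xi_j\otimes u_j$, and we set $\pi_j(\xi)=\xi_j$. Consider the additive maps
\begin{align*}
\mu&\colon W\otimes U\to U, & \mu(\xi)&=\textstyle\sum_j\mu_j(\xi_j),\\
\gamma&\colon W\otimes U\to W, & \gamma(\xi)&=\big(\mu((\id\otimes X_k)\xi)\big)_{k=1,2,3},\\
T_k&\colon W\otimes U\to W\otimes U, & T_k(\xi)&=(\id\otimes X_k)\xi-\gamma(\xi)\otimes u_k,\qquad k=1,2,3.
\end{align*}
Since $\mu_k=p_k$ for $k\le 3$ we have $\mu T_k=0$. In particular every $T_k$ preserves
\[ L=\ker\mu. \]
Since $\mu(\omega\otimes u)=u$ for every $u\in U$, we have $W\otimes U=L\oplus(\omega\otimes U)$, and $L$ has rank $3d^2-d$.

\begin{lemma}\label{lem.orbit}
Let $\sO\subseteq\Hom_\Z(W\otimes U,W)$ be a subgroup containing $\gamma$ and stable under the three operations $f\mapsto fT_k$. Then $\sO=\Hom_\Z(W\otimes U,W)$.
\end{lemma}

\begin{proof}
By the definition of the $X_k$ we have
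\begin{equation}\label{equ.gamma}
\gamma(\xi)=\Big(\sum_{j<d}\mu_{j+1}(\xi_j),\;Sp_3(\xi_d),\;S^5p_1(\xi_d)\Big),
\end{equation}
\begin{equation}\label{equ.T1}
\pi_1T_1=-\gamma,\qquad\pi_jT_1=\pi_{j-1}\quad(j>1),
\end{equation}
and
\[ T_2(\xi)=\xi_d\otimes u_4-\gamma(\xi)\otimes u_2,\qquad T_3(\xi)=\xi_d\otimes u_6-\gamma(\xi)\otimes u_3. \]
As $d\ge7$, the last two elements have no component along $u_d$. Hence by \eqref{equ.gamma} the second and third components of $\gamma T_2$ and $\gamma T_3$ vanish. By \eqref{equ.mu} their first components are
\begin{equation}\label{equ.T23}
\begin{aligned}
p_1\gamma T_2&=\mu_5\pi_d-\mu_3\gamma=(\mu_5-S^5p_1)\pi_d=Cp_1\pi_d,\\
p_1\gamma T_3&=\mu_7\pi_d-\mu_4\gamma=(\mu_7-S^6p_1)\pi_d=(Dp_1-S^{-1}p_2)\pi_d.
\end{aligned}
\end{equation}

We write an endomorphism $f=f_1p_1+f_2p_2+f_3p_3$ of $W$ as a triple $(f_1,f_2,f_3)$ of elements of $\Hom_\Z(U,W)$, and we introduce the two subgroups
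\[ \sG=\{f\in\End(W)\mid f\pi_d\in\sO\},\qquad\sB=\{f\in\End(W)\mid f\gamma\in\sO\}. \]
The identity belongs to $\sB$. Moreover \eqref{equ.T1}, \eqref{equ.T23} and \eqref{equ.gamma} give respectively the following three rules:
\begin{enumerate}
\item[(a)] if $f\in\sG$, then $f\pi_j\in\sO$ for every $j$, and $f\in\sB$;
\item[(b)] if $(f_1,f_2,f_3)\in\sB$, then $(f_1C,0,0)\in\sG$ and $(f_1D,-f_1S^{-1},0)\in\sG$;
\item[(c)] if $(0,f_2,f_3)\in\sB$, then $(f_3S^5,0,f_2S)\in\sG$.
\end{enumerate}
By (a) it is sufficient to prove that $\sG=\End(W)$.

Let $\sL$ be the group of all $h\in\Hom_\Z(U,W)$ such that $(h,0,0)\in\sG$. If $h\in\sL$, then (a) and (b) give $hC\in\sL$ and $(hD,-hS^{-1},0)\in\sB$, and a second application of (b) gives $hDC\in\sL$. Since $C$ has finite order, $\sL$ is stable under right multiplication by $C$ and $D$. Thus $\sL$ is a right $\End(U)$-submodule.

Suppose that $(f_1,f_2,f_3)\in\sB$. By (b) we have $f_1C\in\sL$, hence $f_1\in\sL$. Subtracting $(f_1,0,0)\in\sB$ and applying (c) and (a), we get $(f_3S^5,0,f_2S)\in\sB$. We apply this to the identity $(i_1,i_2,i_3)$, where $i_k\colon U\to W$ are the inclusions, and we find successively
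\[ (i_1,i_2,i_3),\qquad(i_3S^5,0,i_2S),\qquad(i_2S^6,0,0) \]
in $\sB$. Their first entries lie in $\sL$, so $i_1,i_2,i_3\in\sL$ and $\sL=\Hom_\Z(U,W)$.

We now know that $(h,0,0)\in\sG$ for every $h$. The second part of (b) then gives $(0,h,0)\in\sG$ for every $h$, and finally (c) gives $(0,0,h)\in\sG$ for every $h$.
\end{proof}

\subsection{The monad of the square}

Using Lemma~\ref{lem.independent} with $m=3$ and with $m=3d-1$ we obtain homogeneous polynomials
\[ s_1,s_2,s_3\in\Z\langle x_1,x_3\rangle,\qquad t_1,\ldots,t_{3d-1}\in\Z\langle x_2,x_4\rangle. \]
Complete $\omega$ to a basis $\omega,w_1,\ldots,w_{3d-1}$ of $W$, and consider the additive maps
\[ \tau\colon W\to\Lambda_0,\quad\tau(\omega)=1,\;\tau(w_i)=t_i,\qquad\quad\iota=\tau\otimes\id\colon W\otimes U\to\Lambda_0\otimes U. \]
The values of $\tau$ commute with $s_1,s_2,s_3$. We define $\Lambda_0$-linear maps
\begin{equation}\label{equ.squaremonad}
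\Lambda_0\otimes L\xrightarrow{\;\delta^0\;}(\Lambda_0\otimes U)\oplus(\Lambda_0\otimes L)^3\oplus\Lambda_0e\xrightarrow{\;\delta^1\;}(\Lambda_0\otimes U)^3
\end{equation}
by the following formulas, where $\xi,\eta_k\in L$, $u\in U$, $\lambda\in\Lambda_0$ and $k=1,2,3$:
\begin{align*}
\delta^0(1\otimes\xi)&=\big(\iota(\xi),\;(1\otimes T_k\xi-s_k\otimes\xi)_k,\;\tau\gamma(\xi)\,e\big),\\
\delta^1\big(1\otimes u,\,(1\otimes\eta_k)_k,\,\lambda e\big)&=\big(s_k\otimes u-1\otimes X_ku+\iota(\eta_k)+\lambda\otimes u_k\big)_k.
\end{align*}

\begin{proposition}\label{prop.squaremonad}
The sequence \eqref{equ.squaremonad} is a monad.
\end{proposition}

\begin{proof}
\emph{It is a complex.} The $k$-th component of $\delta^1\delta^0(1\otimes\xi)$ is
\[ \sum_j\big(\tau(\xi_j)s_k-s_k\tau(\xi_j)\big)\otimes u_j
+\iota\big(T_k\xi-(\id\otimes X_k)\xi+\gamma(\xi)\otimes u_k\big). \]
The first summand vanishes by commutativity and the second by the definition of $T_k$.

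\emph{The map $\delta^1$ is surjective.} For $w\in W$ the elements $\eta_k=\omega\otimes p_k(w)-w\otimes u_k$ belong to $L$, and
\[ \delta^1\big(0,\,(1\otimes\eta_k)_k,\,\tau(w)e\big)=\big(1\otimes p_k(w)\big)_k. \]
As $w$ varies, these elements generate $(\Lambda_0\otimes U)^3$.

\emph{The map $\delta^0$ is split injective.} Let $J\subseteq\Hom_\Z(L,\Lambda_0)$ be the image of the transpose of $\delta^0$; it is a right $\Lambda_0$-submodule. The linear form $e^*$ shows that $\tau\gamma|_L\in J$. The linear forms on the $k$-th copy of $\Lambda_0\otimes L$ show that
\[ fT_k-s_kf\in J\qquad\text{for every }f\in\Hom_\Z(L,\Lambda_0). \]
If $f\in J$ takes its values in $\tau(W)$, then $s_kf=fs_k\in J$, and therefore $fT_k\in J$. It follows that the group
\[ \sO=\{f\in\Hom_\Z(W\otimes U,W)\mid\tau f|_L\in J\} \]
satisfies the assumptions of Lemma~\ref{lem.orbit}, so it contains every map with values in $\Z\omega$. Since $L$ is a direct summand of $W\otimes U$ and $\tau(\omega)=1$, we obtain $\Hom_\Z(L,\Z)\subseteq J$. Hence $J=\Hom_\Z(L,\Lambda_0)$.
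\end{proof}

\begin{theorem}\label{thm.square}
For every $d\ge7$ there is a stably free $\Z[M_\Gamma]$-module $P$ of rank $6d^2-4d+1$ such that, for every field $\K$ and for $\Lambda=\K[A_\Gamma]$, every nonzero morphism $\Lambda\otimes_{\Z[M_\Gamma]}P\to\Lambda$ is injective.
\end{theorem}

\begin{proof}
Let $P$ be the cohomology of \eqref{equ.squaremonad}. It is stably free of rank
\[ \big(d+3(3d^2-d)+1\big)-(3d^2-d)-3d=6d^2-4d+1. \]
Extend the scalars to $\Lambda$, and grade $\Lambda$ by giving degree $1$ to $x_1,x_3$ and degree $0$ to all the other generators. Then the $s_k$ have degree $3$ and the values of $\tau$ have degree $0$. Give degree $3$ to the bases of the first term and of the summand $\Lambda\otimes U$ of the middle term, degree $1$ to $e$, and degree $0$ to the remaining basis elements. The terms of $\delta^0,\delta^1$ involving $T_k$, $X_k$ or $e$ strictly decrease the degree. Hence the monad is a framed perturbation of the graded complex
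\begin{equation}\label{equ.squaregraded}
\Lambda\otimes L\xrightarrow{\;\de^0\;}(\Lambda\otimes U)\oplus(\Lambda\otimes L)^3\xrightarrow{\;\de^1\;}(\Lambda\otimes U)^3,
\end{equation}
\[ \de^0(1\otimes\xi)=\big(\iota(\xi),(-s_k\otimes\xi)_k\big),\qquad
\de^1\big(1\otimes u,(1\otimes\eta_k)_k\big)=\big(s_k\otimes u+\iota(\eta_k)\big)_k. \]
By Theorem~\ref{thm.leading} we only have to show that \eqref{equ.squaregraded} is doubly exact.

Let $R$ and $R'$ be the group algebras over $\K$ of the free groups $\langle x_1,x_3\rangle$ and $\langle x_2,x_4\rangle$. The complex \eqref{equ.squaregraded} is defined over $R\otimes_\K R'$, which is the group algebra of a subgroup of $A_\Gamma$, so we may work over this ring. There it is the tensor product over $\K$ of the two complexes
\[ \sigma\colon R\to R^3,\quad\sigma(\lambda)=(\lambda s_k)_k,\qquad\qquad\iota\colon R'\otimes L\to R'\otimes U, \]
and its dual is the tensor product of their duals. By the K\"unneth formula it is sufficient to prove that $\sigma$, $\iota$ and their transposes are injective.

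The map $\sigma$ is injective because $R$ is a domain, and its transpose is injective because $s_1,s_2,s_3$ are right independent. For $\iota$ we use the standard grading of $R'$, in which all the $t_i$ have the same positive degree. A basis of $L$ is given by the elements $\xi_{ij}=w_i\otimes u_j-\omega\otimes\mu_j(w_i)$, and
\[ \iota(\xi_{ij})=t_i\otimes u_j-1\otimes\mu_j(w_i). \]
Suppose that $\sum\lambda_{ij}\iota(\xi_{ij})=0$ with the $\lambda_{ij}\in R'$ not all zero. Let $m$ be their maximal degree and let $\bar\lambda_{ij}$ be their components of degree $m$. Then $\sum_i\bar\lambda_{ij}t_i=0$ for every $j$, contradicting the left independence of the $t_i$. Finally, an element $f\in\Hom_\Z(U,R')$ in the kernel of the transpose satisfies $t_1f(u_j)=f(\mu_j(w_1))$ for every $j$. If $f\neq0$, choose $j$ such that $f(u_j)$ has maximal degree: then the left-hand side has larger degree than the right-hand side, a contradiction.
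\end{proof}

\bigskip
\section{Projective modules over partially commutative rings}

We can now put together the results of the last two sections. Recall that a graph is \textbf{chordal} if it has no induced cycle of length at least four.

\begin{theorem}\label{thm.main}
Let $\Gamma$ be a finite graph containing an induced cycle of length $n\ge4$, and let
\[ r=\begin{cases}
6d^2-4d+1,\quad d\ge7,&\text{if }n=4,\\
(2n-8)d+1,\quad d\ge3,&\text{if }n\ge5\text{ is odd},\\
(n-4)d+1,\quad d\ge3,&\text{if }n\ge6\text{ is even}.
\end{cases} \]
There is a stably free $\Z[M_\Gamma]$-module $P$ of rank $r$ with the following properties. Let $K$ be a nonzero commutative ring, let $\Lambda$ be either $K[M_\Gamma]$ or $K[A_\Gamma]$, and put $P_\Lambda=\Lambda\otimes_{\Z[M_\Gamma]}P$. Then:
\begin{enumerate}
\item if $K$ is an integral domain, every nonzero morphism $P_\Lambda\to\Lambda$ is injective, and $P_\Lambda$ is indecomposable and isomorphic to a left ideal;
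\item $P_\Lambda$ is not free.
\end{enumerate}
\end{theorem}

\begin{proof}
For $n=4$ take the module of Theorem~\ref{thm.square}. For $n\ge5$ take the module of Theorem~\ref{thm.cycle}, where $g=n-3$ if $n$ is odd and $g=n/2-1$ if $n$ is even.

(1) Let $\K$ be the field of fractions of $K$, so that $\Lambda$ is a subring of $\Lambda'=\K[A_\Gamma]$. Being projective, $P_\Lambda$ embeds into $P_{\Lambda'}$. A nonzero morphism $P_\Lambda\to\Lambda$ extends to a nonzero morphism $P_{\Lambda'}\to\Lambda'$, and the latter is injective.

The module $P_\Lambda$ is nonzero, because its base change along the augmentation $\Lambda\to\K$, $x_i\mapsto 1$, has dimension $r$. Every nonzero projective module has a nonzero linear form, so $P_\Lambda$ embeds into $\Lambda$. If $P_\Lambda=P'\oplus P''$ with $P'\neq0$, a nonzero linear form on $P'$ extended by zero on $P''$ must be injective; hence $P''=0$.

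(2) After reduction modulo a maximal ideal we may assume that $K$ is a field. If $P_\Lambda$ were free, the augmentation would show that it has a basis of $r\ge2$ elements, contradicting (1).
\end{proof}

\begin{corollary}\label{cor.bimodules}
Let $K$ be a field or the ring of integers, and let $m,m'\ge2$. The rings
\[ K\langle x_1,\ldots,x_m\rangle\otimes_KK\langle y_1,\ldots,y_{m'}\rangle\qquad\text{and}\qquad K[F_m\times F_{m'}] \]
have finitely generated indecomposable stably free modules of arbitrarily large rank. In particular a free $K$-algebra on $m\ge2$ generators has finitely generated projective bimodules which are not free.
\end{corollary}

\begin{proof}
These are the rings attached to the complete bipartite graph on $m+m'$ vertices, which contains an induced square. The last assertion follows because a free algebra is isomorphic to its opposite.
\end{proof}

\begin{corollary}\label{cor.coherent}
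Assume that, for some nonzero commutative ring $K$, every finitely generated stably free module over $K[M_\Gamma]$ is free, or that the same holds over $K[A_\Gamma]$. Then $\Gamma$ is chordal and the group $A_\Gamma$ is coherent.
\end{corollary}

\begin{proof}
The graph is chordal by Theorem~\ref{thm.main}. Droms \cite{Dro} proved that $A_\Gamma$ is coherent if and only if $\Gamma$ is chordal.
\end{proof}

As usual, non-free stably free modules over an integral group ring give a failure of cancellation for homotopy types. Denote by $B_\Gamma$ the Salvetti complex of $\Gamma$, which is a finite aspherical complex with fundamental group $A_\Gamma$ \cite{Cha}; for the square it is $(S^1\vee S^1)\times(S^1\vee S^1)$. We write $mS^2$ for the wedge of $m$ copies of $S^2$.

\begin{corollary}\label{cor.topology}
If $\Gamma$ is not chordal, then for infinitely many $r$ there are a finite complex $Y$ and an integer $m$ such that
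\[ Y\vee mS^2\simeq B_\Gamma\vee(r+m)S^2,\qquad Y\not\simeq B_\Gamma\vee rS^2. \]
\end{corollary}

\begin{proof}
Let $\Lambda=\Z[A_\Gamma]$ and let $P_\Lambda$ be as in Theorem~\ref{thm.main}. Write $P_\Lambda$ as the cokernel of a split injection $\Lambda^m\to\Lambda^{r+m}=\pi_2(B_\Gamma\vee(r+m)S^2)$, and let $Y$ be obtained by attaching $m$ cells of dimension $3$ along this map. The reduced homology of the universal cover of $Y$ is $P_\Lambda$, concentrated in degree $2$. Hence $\pi_2(Y)=P_\Lambda$ is not free, and $Y\not\simeq B_\Gamma\vee rS^2$. On the other hand, a basis of $\pi_2(Y\vee mS^2)=P_\Lambda\oplus\Lambda^m$ gives a map $B_\Gamma\vee(r+m)S^2\to Y\vee mS^2$ which induces isomorphisms on fundamental groups and on the homology of the universal covers. It is a homotopy equivalence by Whitehead's theorem.
\end{proof}

\begin{remark}
Over a field, Theorem~\ref{thm.main} reduces Serre's problem for partially commuting variables to the class of chordal graphs. This class contains the complete graphs, the graphs without edges and the stars, for which the answer is positive \cite{Bass,Cohn,Qui,Sus,Swan}. We do not know the answer for a general chordal graph, nor the least rank of a non-free projective module for the square.
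\end{remark}

\begin{thebibliography}{99}

\bibitem{Art} V. A. Artamonov: \emph{Projective nonfree modules over group rings of solvable groups.} Mat. Sb. \textbf{116}, 232-244, 1981.

\bibitem{AD} G. Avramidi, T. Delzant: \emph{Group rings and hyperbolic geometry.} arXiv:2309.16791.

\bibitem{BGK} V. Baranovsky, V. Ginzburg, A. Kuznetsov: \emph{Quiver varieties and a noncommutative $\mathbb{P}^2$.} Compositio Math. \textbf{134}, 283-318, 2002; arXiv:math/0103068.

\bibitem{Bass} H. Bass: \emph{Projective modules over free groups are free.} J. Algebra \textbf{1}, 367-373, 1964.

\bibitem{Bau} A. Baudisch: \emph{Subgroups of semifree groups.} Acta Math. Acad. Sci. Hungar. \textbf{38}, 19-28, 1981.

\bibitem{BW} Yu. Berest, G. Wilson: \emph{Automorphisms and ideals of the Weyl algebra.} Math. Ann. \textbf{318}, 127-147, 2000.

\bibitem{Bro} K. S. Brown: \emph{Cohomology of groups.} Graduate Texts in Mathematics \textbf{87}, Springer-Verlag, 1982.

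\bibitem{Cha} R. Charney: \emph{An introduction to right-angled Artin groups.} Geom. Dedicata \textbf{125}, 141-158, 2007.

\bibitem{Cohn} P. M. Cohn: \emph{Free ideal rings.} J. Algebra \textbf{1}, 47-69, 1964.

\bibitem{Dro} C. Droms: \emph{Graph groups, coherence, and three-manifolds.} J. Algebra \textbf{106}, 484-489, 1987.

\bibitem{DK} G. Duchamp, D. Krob: \emph{The lower central series of the free partially commutative group.} Semigroup Forum \textbf{45}, 385-394, 1992.

\bibitem{Dun} M. J. Dunwoody: \emph{Relation modules.} Bull. London Math. Soc. \textbf{4}, 151-155, 1972.

\bibitem{Hor} G. Horrocks: \emph{Vector bundles on the punctured spectrum of a local ring.} Proc. London Math. Soc. \textbf{14}, 689-713, 1964.

\bibitem{KKO} A. Kapustin, A. Kuznetsov, D. Orlov: \emph{Noncommutative instantons and twistor transform.} Comm. Math. Phys. \textbf{221}, 385-432, 2001.

\bibitem{KK} S.-H. Kim, T. Koberda: \emph{Embedability between right-angled Artin groups.} Geom. Topol. \textbf{17}, 493-530, 2013.

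\bibitem{Nic} J. Nicholson: \emph{Stably free modules and the unstable classification of 2-complexes.} arXiv:2108.02220.

\bibitem{OS} M. Ojanguren, R. Sridharan: \emph{Cancellation of Azumaya algebras.} J. Algebra \textbf{18}, 501-505, 1971.

\bibitem{Par} L. Paris: \emph{Artin monoids inject in their groups.} Comment. Math. Helv. \textbf{77}, 609-637, 2002.

\bibitem{Qui} D. Quillen: \emph{Projective modules over polynomial rings.} Invent. Math. \textbf{36}, 167-171, 1976.

\bibitem{SDS} H. Servatius, C. Droms, B. Servatius: \emph{Surface subgroups of graph groups.} Proc. Amer. Math. Soc. \textbf{106}, 573-578, 1989.

\bibitem{Depth} \emph{Stably free modules and stabilisation depth of 2-complexes and 4-manifolds.} Preprint, arXiv:2612.17812.

\bibitem{Sta} J. T. Stafford: \emph{Stably free, projective right ideals.} Compositio Math. \textbf{54}, 63-78, 1985.

\bibitem{Sus} A. A. Suslin: \emph{Projective modules over polynomial rings are free.} Dokl. Akad. Nauk SSSR \textbf{229}, 1063-1066, 1976.

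\bibitem{Swan} R. G. Swan: \emph{Projective modules over Laurent polynomial rings.} Trans. Amer. Math. Soc. \textbf{237}, 111-120, 1978.

\end{thebibliography}
\end{document}
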